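\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\psf}{\phi^{\rm sf}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\area}{area}

\title{The Hagedorn radius of K3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The instanton expansion of a K3 metric is built from the BPS degeneracies of a little string theory. Using wall crossing and convex geometry, we prove that at fixed gauge charge these grow at most like $\exp(2\pi|Z|/\sqrt A)$, where $A$ is the area of the Coulomb branch, and that they obey a Cardy bound with central charge 24. The constant $2\pi$ is optimal, and it corresponds to the radius at which the section of the elliptic K3 surface shrinks to a point.
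\end{abstract}

\tableofcontents

\section{Introduction}

This paper establishes the optimal Hagedorn bound for the BPS degeneracies that enter the instanton expansion of a K3 metric. Kachru, Tripathy, and Zimet \cite{KTZ} obtained that expansion by realizing K3 as the moduli space of a little string theory on $T^2\times S^1_R$ and applying the integral equation of Gaiotto, Moore, and Neitzke \cite{GMN}. The input is the BPS index $\Omega(\gamma;u)$ of the theory on $T^2$, where $\gamma$ is a charge and $u$ is a point of the Coulomb branch $\B$. The equation is solved at large $R$ under the hypothesis
\begin{equation}\label{eq:sum}
\sum_\gamma|\Omega(\gamma;u)|\,e^{-2\pi R|Z_\gamma(u)|}<\infty\ .
\end{equation}
The central mathematical claim of \cite{KTZ} is that this hypothesis holds. The argument there is thermodynamic. Little strings have a Hagedorn density of states, so $\log|\Omega|$ should be at most of order $|Z_\gamma|/M_s$, and \eqref{eq:sum} should hold beyond a radius of order $1/M_s$.

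\medskip
We replace this argument by a proof and find the constant. Let $A$ be the area of $\B$, which is of order $M_s^2$, and put $R_H=A^{-1/2}$. For every elliptic K3 surface with 24 nodal fibers we show that
\[
\log|\Omega(\gamma;u)|\le 2\pi R_H|Z_\gamma(u)|+O(\text{gauge charge})\ .
\]
Thus \eqref{eq:sum} holds at large $R$, and at fixed gauge charge it holds for every $R>R_H$. We also prove a finer bound of Cardy type. Examples show that the coefficient $2\pi$ cannot be lowered, and that without the gauge charge term no universal coefficient works. The thermodynamic estimate is therefore correct at fixed gauge charge, but it is not uniform over the spectrum.

\medskip
Later work on explicit K3 metrics has taken other directions. Parts of the spectrum at orbifold points were extracted in \cite{KTZ2,TZ}. Fredrickson and Zimet \cite{FZ} constructed local models for the integral equation, and Fu, Xiao, and Yau \cite{FXY} gave a convergent series for Kummer metrics near the orbifold limit. On the enumerative side, Kontsevich and Soibelman \cite{KS} and Lin \cite{Lin1,Lin2} constructed the full spectrum as a formal object, and \cite{KSan} relates exponential bounds to analyticity in general. These works do not determine a growth rate for the K3 spectrum.

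\medskip
Our method is to construct a convex function on $\B$ which bends across each wall of the scattering diagram by an amount proportional to the degeneracy. Convex functions have bounded slopes, so this bounds the degeneracies. The bending uses up Monge--Amp\`ere mass, but at most $\pi^2/6$ for each singular fiber, however many walls there are.

Several ingredients are borrowed. The contribution $-\pi^2/6$ of a singular fiber to a real period was found by Abouzaid, Ganatra, Iritani, and Sheridan \cite{AGIS}. The reduction of scattering to the pentagon identity comes from \cite{GPS,GHKK}, and Nakanishi \cite{Nak} used it to study dilogarithm identities. Concentrating Monge--Amp\`ere mass in order to gain positivity is modeled on the argument of Demailly and P\u aun \cite{DP}.

\medskip
Section \ref{sec:K3} states the results. Section \ref{sec:proof} proves the upper bounds, section \ref{sec:examples} gives the examples, and section \ref{sec:end} lists what remains open.

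\section{Little strings and K3}\label{sec:K3}

Let $\M\to\B=\mathbb P^1$ be an elliptic K3 surface with a section, a holomorphic 2-form $\omega_+$, and 24 nodal fibers over $\B^{\rm sing}$. Over $\B'=\B\setminus\B^{\rm sing}$ the charges form a local system
\[
0\to\Gamma_f\to\hat\Gamma\to\Gamma\to0\ .
\]
The gauge lattice $\Gamma$ has rank two and a pairing $\avg{\,,}$. The flavor lattice $\Gamma_f$ is the orthogonal complement of the fiber and the section in $H_2(\M,\ZZ)$, and its intersection form has signature $(2,18)$. The central charge $Z_\gamma$ is the period of $\omega_+$. For local charges with $\avg{\gamma^m,\gamma^e}=1$ we write $a=Z_{\gamma^e}$, $a_D=Z_{\gamma^m}$, and $da_D=\tau\,da$. Then
\[
A=\int_\B\Imag\tau\;d\Real a\;d\Imag a=\frac14\int_\M\omega_+\wedge\bar\omega_+\ ,\qquad R_H=\frac1{\sqrt A}\ .
\]

Only charges with nonzero gauge part enter the integral equation, and we consider only these. We define $\Omega(\gamma;u)$ by wall crossing, starting from one hypermultiplet at each nodal fiber; the definition is recalled in \S\ref{sec:input}. These are the tropical disc counts, which Lin \cite{Lin2} showed to agree with open Gromov--Witten invariants and which \cite{KTZ} proposes as the little string index. They are defined, and locally constant, away from the walls of marginal stability of $\gamma$. All statements below refer to such points.

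Fix a closed disc $D\subset\B'$, a splitting $\gamma=\gamma^g+\gamma^f$ over it, and a basis. We use the maximum norm in this basis and write $t_+=\max(t,0)$.

\begin{theorem}\label{th:upper}
There is a constant $C$ such that, for all $u\in D$ and all $\gamma$ with $\gamma^g\ne0$,
\begin{align}
|\Omega(\gamma;u)|&\le C\exp\big(2\pi R_H|Z_\gamma(u)|+C\|\gamma^g\|\big)\ ,\label{eq:hag}\\
|\Omega(\gamma;u)|&\le C\|\gamma\|^{1/2}\exp\Big(4\pi\sqrt{\tfrac12(\gamma^f\!\cdot\gamma^f)_++C\|\gamma^g\|\,\|\gamma\|}\Big)\ .\label{eq:cardy}
\end{align}
\end{theorem}

\begin{corollary}
The part of \eqref{eq:sum} with any fixed gauge charge converges uniformly on $D$ for every $R>R_H$. The whole sum converges uniformly on $D$ for $R>R_H+C'$, where $C'$ depends only on $D$ and the special K\"ahler geometry of $\B$.
\end{corollary}

In particular, each Fourier coefficient along the fiber of the metric correction linear in $\Omega$ converges for all $R>R_H$.

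\begin{theorem}\label{th:lower}
For every $\delta>0$ there is a nonempty open set of such surfaces with the following properties.
\begin{enumerate}
\item[(a)] There are a charge $\gamma_0$ with primitive gauge part, a flavor charge $\gamma_*$, and a nonempty open set of $u$ on which
\[
\liminf_{M\to\infty}\frac{\log\Omega(\gamma_0+M\gamma_*;u)}{|Z_{\gamma_0+M\gamma_*}(u)|}\ge(1-\delta)\,2\pi R_H\ .
\]
\item[(b)] On another nonempty open set of $u$, the sum \eqref{eq:sum} diverges at $R=R_H/\delta$.
\end{enumerate}
\end{theorem}

Since $\gamma^f\cdot\gamma^f\le|Z_{\gamma^f}|^2/2A$, part (a) also shows that the coefficient $4\pi$ in \eqref{eq:cardy} is optimal.

\medskip
Both constants have a geometric meaning. The function $\exp(4\pi\sqrt{\gamma\cdot\gamma/2})$ is the growth of the Yau--Zaslow counts of closed rational curves \cite{YZ}, or of 24 chiral bosons. As for $R_H$, in the normalization of \cite{KTZ} the K\"ahler class has square $2A$ and gives the fiber area $1/R$. If it lies in the span of the fiber and the section, then the section has area
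\[
RA-\frac1R\ .
\]
This vanishes at $R=R_H$, the self-dual radius, where the surface acquires an $A_1$ singularity.

\section{Wall crossing and convexity}\label{sec:proof}

\subsection{Input}\label{sec:input}

Fix a phase and absorb it into $\omega_+$, so that we study states with $Z_\gamma>0$. We take the phase to be \emph{generic}: no nonzero limit of a central charge at a singular point is real. This excludes countably many phases. It implies that a flavor charge with real central charge has $Z=0$. Constants called $C$ will not depend on the phase.

The functions $x_1=\Imag a_D$ and $x_2=-\Imag a$ are integral affine coordinates on $\B'$. A charge defines a constant vector $m_\gamma$, linear in $\gamma^g$, with $m_{\gamma^e}=\partial_1$ and $m_{\gamma^m}=\partial_2$. It is the gradient of $\Real Z_\gamma$ for the special K\"ahler metric, and it annihilates $\Imag Z_\gamma$. Hence
\[
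\Real a\,dx_1+\Real a_D\,dx_2=d\psf
\]
for a local function $\psf$ whose Hessian is that metric.

Near a singular point let $\gamma^e$ be the vanishing charge, so that $a_D=\frac{a}{2\pi i}\log a+\text{holomorphic}$, and cut along $a<0$. The functions $x_1,x_2$ are continuous across the cut. After a translation they identify a neighborhood of the point with a disc about $0\in\RR^2$. We call this the \emph{singular chart}. It is affine except along the negative $x_1$-axis. Continuing across that half-axis from $x_2<0$ to $x_2>0$ takes $\gamma^m$ to $\gamma^m+\gamma^e$.

\medskip
A \emph{wall} $(\gamma,n)$ is a segment on which $Z_\gamma>0$, oriented by $m_\gamma$ and carrying the automorphism
\[
z^{\gamma'}\mapsto z^{\gamma'}(1+z^\gamma)^{n\avg{\gamma',\gamma}}\ .
\]
We call $n$ its weight and $Z_\gamma$ its mass. Each singular point emits the two walls $(\pm\gamma^e,1)$. Where walls meet, the outgoing walls are determined by requiring the product around the vertex to be trivial. Below any mass $\Lambda$ this produces a finite graph, and no wall runs into a singular point \cite{KS}, \cite[Theorem 3.7]{Lin1}.

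Let $n(\gamma;u)$ be the total weight of charge $\gamma$ at $u$. The twisted variables of \cite{KTZ} are $\mathcal X_\gamma=z^\gamma$ for $\gamma^g\in2\Gamma$ and $\mathcal X_\gamma=-z^\gamma$ otherwise. The index $\Omega$ is defined by rewriting the same automorphisms with factors $(1-\mathcal X_\gamma)^{\Omega\avg{\gamma',\gamma}}$. From $1+z=(1-z^2)/(1-z)$ we obtain
\begin{equation}\label{eq:nOmega}
\Omega(\gamma)=n(\gamma)\quad\text{if }\gamma^g\notin2\Gamma\ ,\qquad|\Omega(\gamma)|\le|n(\gamma)|+|n(\gamma/2)|\quad\text{always},
\end{equation}
where $n(\gamma/2)=0$ if $\gamma/2$ is not a charge.

We use three known facts about a single vertex.
\begin{itemize}
\item \emph{Positivity} \cite[Theorem 1.13 and Appendix C]{GHKK}. Suppose each incoming wall has $n>0$ and $n\avg{\gamma,\gamma'}\in\ZZ$ for all $\gamma'$ in a lattice containing the incoming charges. Then the outgoing walls have the same properties. This remains true when each incoming wall has its own formal variable, so extra incoming walls never decrease an outgoing weight.
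\item \emph{Perturbation} \cite[\S1]{GPS}. Translating the incoming lines does not change the total outgoing weight of any charge.
\item \emph{The pentagon identity}. If $\kappa=|\avg{\gamma_1,\gamma_2}|>0$, the walls $(\gamma_1,1/\kappa)$ and $(\gamma_2,1/\kappa)$ continue and create only $(\gamma_1+\gamma_2,1/\kappa)$.
\end{itemize}

\subsection{Potentials}

Write $[\omega_+]=\omega_1+i\omega_2$, so that $\omega_1^2=\omega_2^2=2A$. Let $W\subset\Gamma_f\otimes\RR$ be the negative definite complement of $\omega_1,\omega_2$, and put $V=\RR\omega_1\oplus W$.

To each $\omega\in V$ we attach a smooth family of homomorphisms $y^\omega(u):\hat\Gamma_u\to\RR$ with $y^\omega_\gamma=\omega\cdot\gamma$ for $\gamma\in\Gamma_f$. For $\omega_1$ take $\Real Z$. For $\omega\in W$ use a partition of unity, arranging that near each singular point $y^\omega$ is flat and kills the vanishing charge. Make these choices linearly in $\omega$, and abbreviate $y_1=y_{\gamma^e}$, $y_2=y_{\gamma^m}$.

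If $\theta_1,\theta_2$ are the corresponding fiber angles, then $-\frac1{2\pi}\epsilon_{ij}\,dy^\omega_i\wedge d\theta_j$ is a closed 2-form on $\M$ in the class $\omega$. Pairing it with itself and with $\Imag\omega_+$ gives
\begin{equation}\label{eq:cup}
\int_{\B'}\det(\partial_iy^\omega_j)\,d^2x=\frac{\omega^2}2\ ,\qquad\int_{\B'}d(y^\omega_i\,dx_i)=\pm\,\omega\cdot\omega_2=0\ .
\end{equation}
By the second identity we may add a 1-form with compact support in $\B'$ so that $y^\omega_i\,dx_i$ is closed. Locally it then equals $d\phi^\omega$, and $\phi^{\omega_1}=\psf$. The 2-forms to be corrected span a finite dimensional space as $\omega$ and the phase vary, so the corrections are $O(\|\omega\|)$ uniformly.

A \emph{potential of class $\omega$} is $\phi=\phi^\omega+\psi$, where $\psi$ is a continuous function on $\B$. Its \emph{slopes} are $y_\gamma=y^\omega_\gamma+m_\gamma\psi$. It is \emph{convex} if it is convex in all affine charts and all singular charts. In that case we allow all slopes in the subdifferential $\partial\phi$, and we write $\mu(E)=\area\partial\phi(E)$ for the Monge--Amp\`ere measure. We compute $\mu$ in affine charts on $\B'$, and in the singular chart at a singular point.

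Suppose that $\partial_2\phi$ jumps by $j$ across the cut in a singular chart. By the monodromy rule, the jump in an affine chart is
\begin{equation}\label{eq:cut}
j+y_1\ .
\end{equation}
For example, $\psf$ has $j=-y_1\ge0$ there, so it is convex.

\begin{lemma}\label{lem:compact}
A convex potential of class $\omega$ has $\max\psi-\min\psi\le C\|\omega\|$. On a fixed compact subset of a chart, $|\partial\phi|\le C\|\omega\|$.
\end{lemma}

\begin{proof}
Normalize $\max\psi=0$. Then $\phi\le C\|\omega\|$ in each of finitely many convex charts, compact subsets of which have interiors covering $\B$. A convex function that is at most $M$ on a chart, and at least $-M$ at one point of the compact subset, is at least $-CM$ on the chart. Starting at the maximum of $\psi$ and passing through the charts gives the first bound. The second follows by convexity. The charts vary continuously with the phase, so $C$ is uniform.
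\end{proof}

\begin{lemma}\label{lem:volume}
Let $\phi$ be convex of class $\omega$, and let $s(u_0)$ be its left derivative along the $x_1$-axis at $u_0\in\B^{\rm sing}$. Then
\begin{equation}\label{eq:volume}
\mu(\B)-\frac12\sum_{u_0}s(u_0)^2=\frac{\omega^2}2\ .
\end{equation}
\end{lemma}

\begin{proof}
The measure $\mu$ is local and quadratic in $\phi$, so it extends by polarization to differences of convex functions. A compactly supported change of such a function does not alter its total mass in a chart. This follows by mollifying, integrating by parts, and using weak continuity of $\mu$ \cite{Gut}. So the left side of \eqref{eq:volume} is invariant under changes supported in an affine chart.

In a singular chart, compute the mass of the cut by slicing its gradient image at $y_1=s$. By \eqref{eq:cut}, the mass in affine charts is $\int(j+s)\,ds$, while the mass in the singular chart is $\int j\,ds$. The difference is $\frac12s(u_0)^2$ plus a term from the outer end of the cut. So the left side of \eqref{eq:volume} is also invariant under changes supported in a singular chart.

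A partition of unity, constant near the singular points, now reduces us to $\psi=0$. There the singular points contribute nothing, and the claim is \eqref{eq:cup}.
\end{proof}

\subsection{Networks}

We next replace the walls by a configuration whose only vertices are pentagons. A \emph{strand} $(\gamma,n)$ is a compact segment oriented by $m_\gamma\neq0$, with $n>0$, on which $\Real Z_\gamma>0$ away from $\B^{\rm sing}$. A \emph{network} is a finite set of strands, each of which begins in one of three ways.
\begin{itemize}
\item \emph{Source}. The strands $(\pm\gamma^e,1)$ leave each singular point along the $x_1$-axis.
\item \emph{Junction}. A strand $(\gamma_1,1/\kappa)$ ends at an interior point $v$ of a strand $(\gamma_2,1/\kappa)$, where $\kappa=|\avg{\gamma_1,\gamma_2}|$. Strands $(\gamma_1,1/\kappa)$ and $(\gamma_1+\gamma_2,1/\kappa)$ begin a short distance from $v$, on the rays $v+\RR_+m_{\gamma_1}$ and $v+\RR_+m_{\gamma_1+\gamma_2}$.
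\item \emph{Relay}. Inside a convex affine chart, strands of one charge $\gamma$ and total weight $n$ end at points $p_i$. Strands of the same charge and total weight begin at points $p'_j$. Each $p_j'-p_i$ is a positive multiple of $m_\gamma+e_{ij}$, with $|e_{ij}|\le1$. The \emph{defect} of the relay is $n\max|e_{ij}|$.
\end{itemize}
The end of a strand feeds at most one junction or relay. Strands meet only at sources and at the points $v$.

\begin{lemma}\label{lem:network}
Fix $\Lambda$. For every $\epsilon>0$ there is a network of total defect less than $\epsilon$ such that each point of mass less than $\Lambda$ on a wall $(\gamma,n)$ is within $\epsilon$ of a strand $(\gamma,n)$. Its relays use a finite set of charges and of compact subsets of charts, independent of $\epsilon$.
\end{lemma}

\begin{proof}
Start with the finite graph of walls of mass less than $\Lambda$. At a vertex $v$, grade the charges by $\deg\gamma=Z_\gamma(v)$ and discard degrees $\ge\Lambda$. By genericity the degree is a linear function of $m_\gamma$, so all directions lie in an open half-plane.

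We claim that any vertex satisfying the hypothesis of positivity can be replaced, in an arbitrarily small disc, by junctions and relays of arbitrarily small defect. For the moment we let strands cross and overlap. Relays of length $\delta$ can split, merge, and translate lines by $O(\delta^2)$ with defect $O(\delta)$. We may therefore perturb the incoming lines freely and recombine the outgoing ones.

Let $d$ be the least value of $\deg\gamma_i+\deg\gamma_j$ over nonparallel incoming pairs. Only finitely many degrees below $\Lambda$ can occur, so we use descending induction on $d$. If $d\ge\Lambda$, nothing is created and the lines simply cross.

Otherwise move the lines to $m_{\gamma_i}\wedge x=c_i$, with the $c_i$ generic, and scatter them. A new wall made from $k_i$ copies of the $i$-th line lies on $\sum_ik_i(m_{\gamma_i}\wedge x-c_i)=0$. It meets the crossing of two original lines only if it is made from those two, in which case it is created there. So each vertex has either at most one original line among its incoming walls, or exactly two original lines and nothing else. New walls have degree at least $d$. Vertices of the first kind thus have a larger value of $d$ and are covered by induction.

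At a vertex of the second kind, let the lines be $(\gamma_1,n_1)$ and $(\gamma_2,n_2)$, with pairing $\pm\kappa$. We may assume $\deg(\gamma_1+\gamma_2)<\Lambda$. Split the lines into $\kappa n_1$ and $\kappa n_2$ generic parallel lines of weight $1/\kappa$ and scatter again. Positivity applies with the lattice $\ZZ\gamma_1+\ZZ\gamma_2$. A crossing of two of these lines is a pentagon, which we replace by a junction. Every other vertex has a larger value of $d$. This proves the claim.

Finally, separate overlapping strands by small translations, using more relays. At each remaining crossing cut a short gap in one strand; such a gap is a relay of defect zero.
\end{proof}

\subsection{The area inequality}

Put
\[
\ell(s)=\log(1+e^{-s})\ ,\qquad F(s)=\int_s^\infty\ell=-{\rm Li}_2(-e^{-s})\ .
\]
The function $\ell$ is convex, and
\begin{equation}\label{eq:inversion}
\ell(-s)=\ell(s)+s\ ,\qquad F(s)+F(-s)=\frac{\pi^2}6+\frac{s^2}2\ .
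\end{equation}

Along a strand $(\gamma,n)$ choose area-preserving affine coordinates in which the strand lies on the $x_1$-axis and $m_\gamma=\partial_1$. The \emph{kink} $k$ of a convex potential is the jump of $\partial_2\phi$ across the strand. We call $\phi$ \emph{admissible} for a network if, almost everywhere on each strand,
\begin{equation}\label{eq:kink}
k\ge n\,\ell(y_\gamma)\ .
\end{equation}
Equality would say that the numbers $z^{\gamma'}=e^{-y_{\gamma'}}$ jump by the wall crossing automorphism.

By \eqref{eq:cut} and \eqref{eq:inversion}, the conditions on the two strands at a source both read $j\ge\ell(y_1)$. In the singular chart, a source therefore looks like an interior point of a single straight strand.

Admissibility is preserved by convex combinations, even between different classes, because $\ell$ is convex. It is preserved by maxima within a class, because $\partial\max(\phi,\phi')\supset\partial\phi$ wherever $\phi\ge\phi'$. It is preserved by uniform limits, because limits of subgradients are subgradients.

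Call $x\in\B$ \emph{free} for $\phi$ if, in a chart at $x$, there is a convex piecewise linear function $h$ which satisfies \eqref{eq:kink} strictly near $x$ and for which $\phi-h$ has a strict local minimum at $x$. The next lemma says that a large enough class always has a free point.

\begin{lemma}\label{lem:area}
Take a network from Lemma \ref{lem:network}. If an admissible potential of class $\omega$ has no free point, then
\[
\frac{\omega^2}2\le24\cdot\frac{\pi^2}6+C_\Lambda\,\epsilon\,(1+\|\omega\|)^2\ ,
\]
where $C_\Lambda$ is independent of $\epsilon$ and $\omega$.
\end{lemma}

\begin{proof}
Call $nF(y_\gamma)$ the \emph{flux} of a strand. We show that each piece of $\mu$ is bounded by the flux lost there.

\emph{Off the strands.} By Alexandrov's lemma \cite{Gut}, almost every slope is a subgradient at no more than one point of a chart. Such a point would be free, with $h$ affine. So $\mu$ vanishes off the strands.

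\emph{Along a strand.} Let $I$ be a subinterval containing no junction point. Use the coordinates above, normalized so that $y_\gamma=\partial_1\phi$. All but countably many values $s$ of $y_\gamma$ occur at no more than one point of the axis. The slice of $\partial\phi(I)$ at such a value is an interval. If it were longer than $n\ell(s)$, we could choose $b_\pm$ in its interior with $b_+-b_->n\ell(s)$. The function $h=sx_1+\max(b_-x_2,b_+x_2)$ would then exhibit a free point. Hence
\begin{equation}\label{eq:strand}
\mu(I)\le nF(s_-)-nF(s_+)\ ,
\end{equation}
where $s_-$ and $s_+$ are the infimum and supremum of $y_\gamma$ on $\partial\phi(I)$.

\emph{At a source.} Let $s=s(u_0)$ and $s'$ be the left and right derivatives along the axis. The two strands start with flux $F(-s)$ and $F(s')$. The argument for \eqref{eq:strand}, in the singular chart, gives $\mu(\{u_0\})\le F(s)-F(s')$. By \eqref{eq:inversion},
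\begin{equation}\label{eq:source}
F(-s)+F(s')+\mu(\{u_0\})-\frac{s^2}2\le\frac{\pi^2}6\ .
\end{equation}

\emph{At a junction.} Put $K=\partial\phi(v)$ and use the coordinates $p_i=y_{\gamma_i}$ on it, so that $\mu(\{v\})=\area(K)/\kappa$. Let $[\alpha_i,\beta_i]$ be the range of $p_i$ on $K$, and let $\beta_3=\max_K(p_1+p_2)$. We claim that
\begin{equation}\label{eq:junction}
\area K\le F(\alpha_1)+F(\alpha_2)-F(\beta_1)-F(\beta_2)-F(\beta_3)\ .
\end{equation}

Approach $v$ along the three half-strands and use \eqref{eq:kink}. This shows that the left, bottom, and top faces of $K$ have lengths at least $\ell(\alpha_1)$, $\ell(\alpha_2)$, and $\ell(\beta_2)$. The horizontal width of $K$ is concave in $p_2$ and $\ell$ is convex, so the width is everywhere at least $\ell(p_2)$. Therefore
\[
K_1=\{p\in\operatorname{int}K:\ p+(\ell(p_2),0)\in\operatorname{int}K\}
\]
has area $\area K-F(\alpha_2)+F(\beta_2)$.

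The vertical slice of $K_1$ at $p_1=t$ has length at most $\ell(t)$. Otherwise it contains points $(t,b)$ and $(t,b')$ with $b'-b>\ell(t)$. Together with $(t+\ell(b)+\delta,b)$ and $(t+\ell(b')+\delta,b')$, for small $\delta>0$, these span a trapezoid in $\operatorname{int}K$. Its support function would show that $v$ is free.

Both $K_1$ and the left face of $K$ lie in the region
\[
P=\{p_1+\ell(p_2)\le\beta_1\ ,\quad p_1+\ell(-p_2)\le\beta_3\}\ .
\]
With $g(r)=\log(e^r-1)$, the slice of $P$ at $p_1=t$ has length $w(t)=g(\beta_1-t)+g(\beta_3-t)$. Define $t_1<t_2$ by
\[
e^{-t_1}=e^{-\beta_1}+e^{-\beta_3}+e^{-\beta_1-\beta_3}\ ,\qquad e^{-t_2}=e^{-\beta_1}+e^{-\beta_3}\ .
\]
Then $w(t)\ge\ell(t)$ exactly when $t\le t_1$, and the slices are empty beyond $t_2$, where $w=0$. The left face of $K$ shows that $\alpha_1\le t_1$. Hence
\[
\area K_1\le F(\alpha_1)+J\ ,\qquad J=\int_{t_1}^{t_2}w\,dt-F(t_1)\ .
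\]
When we differentiate $J$ the endpoint terms cancel, leaving
\[
\frac{\partial J}{\partial\beta_1}=g(\beta_1-t_1)-g(\beta_1-t_2)=\ell(\beta_1)\ ,
\]
and likewise for $\beta_3$. Also $J\to0$ as $\beta_1=\beta_3\to\infty$. So $J=-F(\beta_1)-F(\beta_3)$, which proves \eqref{eq:junction}.

By convexity, the two strands that begin near $v$ have slopes at least $\beta_1$ and $\beta_3$. Thus $\mu(\{v\})$ is at most the incoming flux minus the outgoing flux.

\emph{At a relay.} Monotonicity of $\partial\phi$ and Lemma \ref{lem:compact} give $y_\gamma(p'_j)\ge y_\gamma(p_i)-C_\Lambda\|\omega\||e_{ij}|$ for all subgradients. On the relevant range, $|F'|=\ell\le C_\Lambda(1+\|\omega\|)$. So all the relays together increase the flux by at most $C_\Lambda\epsilon(1+\|\omega\|)^2$.

Adding these inequalities, $\mu(\B')$ is at most the flux leaving the sources plus the relay error. Now apply \eqref{eq:source} and Lemma \ref{lem:volume}.
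\end{proof}

\subsection{Output}

We first construct admissible potentials, and then read off the bounds.

\begin{lemma}\label{lem:exist}
Let $\omega\in V$ satisfy $\omega\cdot\omega_1>0$ and $\omega^2>8\pi^2$. For each $\Lambda$ and all sufficiently small $\epsilon$, the network of Lemma \ref{lem:network} has an admissible potential of class $\omega$.
\end{lemma}

\begin{proof}
Put $\omega(t)=\omega+t\omega_1$. There is a $c>0$ with $\frac12\omega(t)^2-4\pi^2\ge c(1+\|\omega(t)\|)^2$ for all $t\ge0$. Take $\epsilon<c/C_\Lambda$. By Lemma \ref{lem:area}, every admissible potential in any class $\omega(t)$ has a free point.

Admissible potentials exist for large $t$. To see this, cover the strands by finitely many charts. In each one take $\chi|x_2|$, where the strand lies on $x_2=0$ and $\chi\ge0$ is a smooth cutoff. Arrange that only one term is present near each singular point, with $\chi=1$. A large multiple $\psi$ of the sum has kink at least $n\log2$ on every strand. Each term is a maximum of two smooth functions, so its Hessian is bounded below. For large $t$, the potential $\phi^\omega+t\psf+\psi$ is therefore convex and has $y_\gamma\ge0$ on all strands. It is admissible because $\ell\le\log2$ on $[0,\infty)$.

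By Lemma \ref{lem:compact} there is a least $t_*\ge0$ for which $\omega(t_*)$ has an admissible potential. Suppose $t_*>0$, and work in this class.

An admissible potential can be \emph{raised} near a free point $x$. Choose a small disc about $x$. For small $\delta>0$ and a suitable constant $b$, the function $h+\delta\psf+b$ satisfies \eqref{eq:kink} on the disc, exceeds $\phi$ at $x$, and is below $\phi$ on the boundary. Replace $\phi$ on the disc by the maximum of the two functions. The result $\phi'$ is admissible. Since $h$ satisfies \eqref{eq:kink} strictly, $\phi'-\delta\psf$ is also admissible near $x$.

Now fix any $x\in\B$ and consider the admissible $\psi$ with $\psi(x)\le0$. They are equicontinuous, bounded above, and closed under maxima and uniform limits. So there is a greatest one. It has no free point other than $x$, since we could raise it near such a point without changing $\psi(x)$. It does have a free point, so $x$ is free. Raising it there gives an admissible $\phi_x$ such that $\phi_x-\delta\psf$ is admissible on a neighborhood $U_x$ of $x$ for some $\delta>0$. By taking convex combinations, the same holds for all smaller $\delta$.

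Cover $\B$ by $U_{x_1},\dots,U_{x_r}$. For small $\delta$, the potential
\[
\frac1r\Big(\sum_{i=1}^r\phi_{x_i}-\delta\psf\Big)
\]
is an average of admissible potentials on each $U_{x_i}$. It is therefore admissible, and its class is $\omega(t_*-\delta/r)$. This contradiction shows that $t_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
The function $Z_\gamma$ is holomorphic and nonconstant, and $\Omega(\gamma;u)$ is locally constant. After enlarging $D$ slightly, it suffices to treat points where $Z_\gamma(u)$ has a generic phase. Write $q=\|\gamma^g\|$ and $N=\|\gamma\|$.

Let $\omega\in V$ have $\omega\cdot\omega_1>0$ and $\omega^2=8\pi^2$. Apply Lemma \ref{lem:exist} to $(1+1/\Lambda)\omega$, with $\Lambda\to\infty$ and $\epsilon\to0$. By Lemma \ref{lem:compact}, a subsequence of the normalized potentials converges to a convex potential $\phi$ of class $\omega$.

Every point $u$ of a wall $(\gamma,n)$ is a limit of points of strands at which \eqref{eq:kink} holds. So $\partial\phi(u)$ contains a segment of length at least $nq\,\ell(s)$ on which $y_\gamma$ has a constant value $s$. For $u\in D$, Lemma \ref{lem:compact} gives
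\[
nq\,\ell(s)\le C\|\omega\|\ ,\qquad s\le\omega\cdot\gamma^f+C\|\omega\|q\ .
\]
Since $\ell(s)\ge e^{-s_+}\log2$, we conclude that
\begin{equation}\label{eq:master}
n(\gamma;u)\le C\|\omega\|\exp\big[(\omega\cdot\gamma^f+C\|\omega\|q)_+\big]\ .
\end{equation}
Here $C$ comes only from Lemma \ref{lem:compact}. It does not depend on $\omega$, $\gamma$, or the phase.

For \eqref{eq:hag}, take $\omega=2\pi R_H\,\omega_1$. Its square is $8\pi^2$, and $\omega_1\cdot\gamma^f=|Z_\gamma(u)|+O(q)$.

For \eqref{eq:cardy}, put $e_i=\omega_i/\sqrt{2A}$ and write $\gamma^f=b_1e_1+b_2e_2+\gamma_W$, with $\gamma_W\in W$ and $\gamma_W^2=-\rho^2$. Take
\[
\Delta=(\gamma^f\cdot\gamma^f)_++qN\ ,\qquad\omega=\sqrt{\frac{8\pi^2}\Delta}\,\Big(\sqrt{\rho^2+\Delta}\;e_1+\gamma_W\Big)\ .
\]
Then $\omega^2=8\pi^2$ and $\|\omega\|\le CN/\sqrt\Delta\le C\sqrt N$. Since $b_1^2\le\rho^2+\Delta$, we have $\omega\cdot\gamma^f\le\sqrt{8\pi^2\Delta}$. Using $\Delta\ge qN$, the exponent in \eqref{eq:master} is at most
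\[
\sqrt{8\pi^2}\;\frac{\Delta+CqN}{\sqrt\Delta}\le\sqrt{8\pi^2\big(\Delta+(2C+C^2)qN\big)}\ .
\]

This proves both bounds for $n(\gamma)$. The bounds for $n(\gamma/2)$ are smaller, so \eqref{eq:nOmega} completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
We first recall why the support property holds. If $\omega\in W$ is small, and $\psi$ is smooth, supported near $D$, and small in $C^2$, then $\psf+\phi^\omega+\psi$ is convex. Its slope $y_\gamma$ vanishes at the sources, increases along walls, and adds at vertices. So $y_\gamma\ge0$ on every wall. Varying $\psi$ bounds $\gamma^g$ by $C|Z_\gamma(u)|$, and varying $\omega$ then bounds $\gamma_W$. The components $b_1,b_2$ are controlled by $Z_\gamma(u)$ and $\gamma^g$. Thus $\|\gamma\|\le C|Z_\gamma(u)|$ whenever $\Omega(\gamma;u)\ne0$.

Each nonzero term of \eqref{eq:sum} is now at most $C\exp(-c(R-R_H)\|\gamma\|+C\|\gamma^g\|)$ for $R>R_H$, with $c>0$. Both claims follow.
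\end{proof}

\section{Examples}\label{sec:examples}

We prove Theorem \ref{th:lower} near an orbifold limit with $\tau=i$ and four $I_0^*$ fibers. The base is a flat torus modulo $a\mapsto-a$. We choose its singular points to lift to
\[
a_{jk}=\frac j2(1+i\eta)+\frac k2\,iL(1-i\eta)\ ,\qquad j,k\in\ZZ\ .
\]
Here $L$ is large, $\eta>0$ is very small depending on $L$, and $\eta/L$ is irrational. No horizontal line contains two of these points. The area is $A=L(1-\eta^2)/2$.

After choosing $L$ and $\eta$, we make any sufficiently small deformation with 24 nodal fibers. We use the known spectrum of a deformed $I_0^*$ fiber, which is that of $SU(2)$ with four flavors \cite{SW}; the corresponding scattering diagram is computed in \cite{GHKS}. In each primitive direction $v\in\ZZ[i]$, the fiber emits eight states with $\Omega=1$ and $Z\approx\bar v(a-a_{jk})$, and one state of twice the gauge charge with $\Omega=-2$. Suppressing flavor, the wall function is
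\[
f(z)=\frac{(1+z)^8}{(1-z^2)^4}=\Big(\frac{1+z}{1-z}\Big)^4\ .
\]
We need only finitely many of these walls, over finite lengths, so they persist under small changes of the surface and the phase. By positivity, all other walls may be ignored in a lower bound.

\subsection{Long strings}

Suppose a wall $(\gamma,n)$ crosses horizontal walls with function $f$, and that $\gamma$ has pairing $\pm1$ with the primitive horizontal charge. To first order in $z^\gamma$, consistency replaces $nz^\gamma$ by $nz^\gamma f$. The resulting walls again have pairing $\pm1$ with the horizontal charge, so the process can be repeated.

Consider a primitive wall moving upward near $\Real a=1/4$. As it passes the row $k=0$, it crosses horizontal walls from the left and from the right. On each side these have traveled the distances $d=\frac14,\frac34,\frac54,\dots$. The number $c(E)$ of ways to absorb mass $E$ from one side is given by
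\[
\sum_Ec(E)e^{-\lambda E}=\prod_df(e^{-\lambda d})\ .
\]
As $\lambda\to0$, the logarithm of the product is asymptotic to
\[
\frac2\lambda\int_0^\infty4\log\coth\frac s2\,ds=\frac{2\pi^2}\lambda\ .
\]
An eventual bound $\log c(E)\le b\sqrt E$ would make this logarithm at most $(1+o(1))b^2/4\lambda$. So along some sequence $E\to\infty$,
\begin{equation}\label{eq:cE}
\log c(E)\ge(1-o(1))\,2\pi\sqrt{2E}\ .
\end{equation}
The total absorbed charge has norm $O(E)$, and so takes polynomially many values. Without spoiling \eqref{eq:cE}, we may fix it on each side in such a way that the two gauge charges cancel. The wall then leaves the row vertically. It strays by only $O(E^2\eta)$ while crossing the row.

Take $E$ large in this sequence and set $L=4E$. The absorbed states contribute $2E(1+i\eta)$ to the central charge. Translation to the next row contributes $L(1-i\eta)/2$. The sum is $L$, which is real, so the wall arrives at the next row in the same relative position. After two rows it returns to its original line in $\B$. Its charge has increased by a fixed flavor charge $\gamma_*$ with $Z_{\gamma_*}=2L$. Its weight has been multiplied by at least $G$, where
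\[
\log G\ge(1-o(1))\,8\pi\sqrt{2E}=(1-o(1))\,2\pi R_H|Z_{\gamma_*}|\ .
\]

To start the process, take a wall leaving $a_{00}$ in the direction $1+i$. Let it absorb one left-moving state from a point $a_{j0}$ with $j\eta/2$ within $\eta$ of $1/4$. This creates a vertical wall near $\Real a=1/4$, whose charge we call $\gamma_0$.

It remains to check that one deformation works for arbitrarily many turns. On the deformed surface, take $u$ close to the wall $\gamma_0$ of phase $\arg Z_{\gamma_*}$, and let $\vartheta_M=\arg Z_{\gamma_0+M\gamma_*}(u)$. This is close to $\arg Z_{\gamma_*}$, uniformly in $M$. The displacement of the $j$-th turn from $u$ is measured by $\Imag(e^{-i\vartheta_M}Z_{\gamma_0+j\gamma_*}(u))$. This is affine in $j$, small at $j=0$, and zero at $j=M$. So every turn stays close to the original path. By \eqref{eq:nOmega}, $\Omega(\gamma_0+M\gamma_*;u)\ge G^M$, which proves part (a).

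\subsection{Wild states}

On the same surfaces, take one state leaving $a_{00}$ in the direction $1+i$ and one leaving $a_{10}$ in the direction $-2+i$. Their charges $\gamma_1,\gamma_2$ have pairing $\pm3$. They meet near $a=(1+i)/6$, with masses close to $1/3$ and $5/6$.

Their scattering gives the spectrum of the 3-Kronecker quiver, whose exponential growth is familiar in field theory \cite{wild}. By \cite{Rei}, the index in charge $k(\gamma_1+\gamma_2)$ for odd $k$ is
\[
\frac1{k^2}\sum_{d\mid k}\mu_{\text{M\"ob}}(k/d)\binom{4d-1}d=\Big(\frac{256}{27}\Big)^{k+o(k)}\ .
\]
By positivity and \eqref{eq:nOmega}, this is a lower bound for $\Omega$ just beyond the vertex. As the phase varies, these points fill an open set on which $|Z_{\gamma_1+\gamma_2}|$ is close to $7/6$. Since $2\pi\cdot0.3\cdot\frac76<\log\frac{256}{27}$, the sum \eqref{eq:sum} diverges there for all $R\le0.3$. But $R_H\approx\sqrt{2/L}$ is arbitrarily small. This proves part (b).

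\section{Conclusion}\label{sec:end}

We have proved the growth hypothesis on which the K3 metrics of \cite{KTZ} rest, with the best possible universal constant. The threshold comes from comparing the area of the base with the dilogarithm contributions of the singular fibers:
\[
(2\pi R_H)^2A=24\cdot\frac{\pi^2}6\ .
\]
The same radius is singled out by two independent computations, the vanishing of the section in section \ref{sec:K3} and the count of long strings in section \ref{sec:examples}.

\medskip
Several questions are not settled here.
\begin{itemize}
\item Theorem \ref{th:lower} shows optimality over the moduli space of K3 surfaces. The Yau--Zaslow formula suggests that the rate $2\pi R_H$ is attained on each individual surface, but we have not proved this.
\item Our results concern the input to the integral equation and its term linear in $\Omega$. They do not show that the nonlinear iteration converges down to $R_H$. In view of Theorem \ref{th:lower}(b), that would require at least a resummation over gauge charges.
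\item We have assumed nodal fibers and a single 5-brane. The case of several 5-branes would require a version of Lemma \ref{lem:area} in higher dimensions.
\end{itemize}

\end{document}
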